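\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BR}{\operatorname{BR}}

\title{Uniform matroids without a freest tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mason asked in 1981 whether two matroids must have a freest product. For tensor products of uniform matroids, which are dual to abstract birigidity matroids, the expected answer was the generic tensor product. Tyomkyn recently proved that it is the freest linearly representable one, and then that it need not be maximal. This left open whether some other tensor product is the freest. We settle this question and examine how far the linear theorem extends. We prove that
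\begin{itemize}
\item For all $a\geq6$ and $b\geq2$, there are uniform matroids of coranks $a$ and $b$ that have no freest tensor product.
\item Among the tensor products of two uniform matroids that are representable over division rings, a freest one always exists. For coranks $a\geq3$, $b\geq2$ and large ranks, it is not the generic one.
\item In the same range, the generic tensor product depends on the characteristic. This disproves a conjecture of Brakensiek, Dhar, Gao, Gopi and Larson.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz~\cite{Lov77} and Mason~\cite{Mas81} proposed products of matroids as a combinatorial model for tensor products of vector spaces. A \emph{product} of loopless matroids $M_1$ and $M_2$ on $E_1$ and $E_2$ is a matroid $M$ on the grid $E_1\times E_2$ with two properties.
\begin{enumerate}
\item[(P1)] Each row of the grid is a natural copy of $M_2$, and each column is a natural copy of $M_1$.
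\item[(P2)] The product of a flat of $M_1$ and a flat of $M_2$ is a flat of $M$.
\end{enumerate}
It is a \emph{tensor product} if $\rank_M(X_1\times X_2)=\rank_{M_1}(X_1)\rank_{M_2}(X_2)$ for all $X_1,X_2$. Two uniform matroids always have one: represent them by generic vectors in characteristic $0$ and take all pairwise tensor products. This is their \emph{generic} tensor product.

A matroid $N$ is \emph{freer} than a matroid $M$ on the same ground set if every $M$-independent set is $N$-independent. A member of a class is the \emph{freest} if it is freer than all the others. Mason asked whether a freest product always exists, and Las Vergnas~\cite{LV81} showed that it does not. The following case has remained open.

\begin{question}[Mason's question for uniform matroids]\label{q:mason}
Do any two uniform matroids have a freest tensor product?
\end{question}

The question belongs equally to rigidity theory. The generic tensor product of $U_{m-a,m}$ and $U_{n-b,n}$ is dual to the generic birigidity matroid $\BR_{a,b}(m,n)$ of Kalai, Nevo and Novik~\cite{KNN16}, by a theorem of Brakensiek, Dhar, Gao, Gopi and Larson~\cite{BDGGL}. Arbitrary tensor products are dual to abstract $(a,b)$-birigidity matroids~\cite{CJJT25}. The assertion that the generic tensor product is the freest became known as Mason's conjecture. It is implied by a conjecture of Jackson and Tanigawa~\cite{JT24}, and it would have had algorithmic consequences~\cite{BCDZ25}.

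Tyomkyn~\cite{Tyo26a} proved Mason's conjecture for linearly representable tensor products. Soon afterwards~\cite{Tyo26b} he disproved it in general, for all $a,b\geq2$, by relaxing a circuit-hyperplane of the generic tensor product. Bulavka and Tancer~\cite{BT26} had earlier refuted related conjectures on rigidity and hyperconnectivity. These counterexamples eliminate the proposed candidates but, as both papers point out, they do not exclude a different freest matroid. Our main result answers Question~\ref{q:mason}.

\begin{theorem}\label{thm:main}
Let $a\geq6$ and $b\geq2$. The matroids $U_{540,540+a}$ and $U_{151,151+b}$ have a tensor product $T$ such that no product is freer than both $T$ and the generic tensor product. In particular, they have neither a freest tensor product nor a freest product, and there is no freest abstract $(a,b)$-birigidity matroid on $[540+a]\times[151+b]$.
\end{theorem}

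By symmetry, this covers all pairs of coranks $a,b\geq2$ except those with $\max\{a,b\}\leq5$. We do not know the answer for these finitely many pairs, and we have not tried to minimize the ranks.

A freest member does survive in a class much larger than that of linear matroids. Call a matroid \emph{skew-linear} if it is representable over a division ring.

\begin{theorem}\label{thm:skew}
Let $a,b\geq2$, $m>a$ and $n>b$.
\begin{enumerate}
\item[(i)] $U_{m-a,m}$ and $U_{n-b,n}$ have a freest skew-linear tensor product.
\item[(ii)] If $\max\{a,b\}\geq3$ and $m,n$ are sufficiently large, it is strictly freer than the generic tensor product.
\end{enumerate}
\end{theorem}

The proof in~\cite{Tyo26a} uses the fact that $\BR_{a,b}(m,n)$ is freer than its analogue $\BR^{(p)}_{a,b}(m,n)$ in characteristic $p$. The two are equal if $\min\{a,b\}\leq1$ or $a=b=2$~\cite[Theorem~1.6]{BDGGL}. It is also shown there that~\cite[Conjecture~5.4]{BDGGL}, a proposed description of the bases, would imply equality in all cases. We show that equality fails for every other pair $(a,b)$, so that conjecture is false.

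\begin{theorem}\label{thm:char}
Let $p$ be a prime, and let $a,b\geq2$ with $\max\{a,b\}\geq3$. Then $\BR^{(p)}_{a,b}(m,n)\neq\BR_{a,b}(m,n)$ for all sufficiently large $m$ and $n$.
\end{theorem}

To prove Theorem~\ref{thm:main} we construct two bipartite graphs $C_1$ and $C_2$ that are dependent in every abstract birigidity matroid. Their intersection is generically independent, and their union $H$ has one edge more than a basis. By submodularity, $H$ cannot span in a matroid freer than the generic one. We then find a non-generic realization in which $C_1\cap C_2$ is dependent and $H$ is a hyperplane that can be relaxed to a spanning set.

Relaxation followed by coning is also the strategy of~\cite{Tyo26b}, where it is applied to the generic matroid. Our three-node blocks compute intersections of subspaces, in the same way as tensoring with $U_{2,3}$ does in the work of B\'erczi et al.~\cite{BGILPS26}.

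Section~\ref{sec:birigidity} collects the tools, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:skew} and~\ref{thm:char} are proved in Section~\ref{sec:skew}.

\subsection*{Statement on AI use}
This paper was written by an AI system. None of the proofs relies on a computer calculation.

\section{Birigidity}\label{sec:birigidity}

\subsection{Abstract birigidity matroids and realizations}
Let $L$ and $R$ be sets of \emph{left} and \emph{right} vertices, with $|L|=m>a$ and $|R|=n>b$. We regard subsets of $L\times R$ as bipartite graphs, and put
\[
r=r_{a,b}(m,n)=bm+an-ab.
\]
An \emph{abstract $(a,b)$-birigidity matroid} is a matroid on $L\times R$ of rank $r$ in which $A\times B$ is a circuit whenever $|A|=a+1$ and $|B|=b+1$. These are exactly the duals of the tensor products of $U_{m-a,m}$ and $U_{n-b,n}$~\cite{CJJT25}. As they all have the same rank, duality preserves the relation of being freer.

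In such a matroid, every \emph{star} $(A\times R)\cup(L\times B)$ with $|A|=a$ and $|B|=b$ is a basis~\cite[Lemma~2.6]{Tyo26a}. Hence $A\times R$ is independent when $|A|\leq a$, and
\begin{equation}\label{eq:complete}
\rank(A\times B)=r_{a,b}(|A|,|B|)\qquad(|A|\geq a,\ |B|\geq b).
\end{equation}

A \emph{realization} over a field $\F$ consists of vectors $u_x\in\F^a$ for $x\in L$ and $v_y\in\F^b$ for $y\in R$. Its matrix has $b$ rows for each left vertex and $a$ rows for each right vertex. The column of the edge $xy$ has $v_y$ in the rows of $x$, has $u_x$ in the rows of $y$, and is zero elsewhere. A dependence among the columns of a graph $G$ is called a \emph{stress}. Thus a stress is a function $\omega$ supported on $G$ with
\[
\sum_y\omega(xy)v_y=0\quad(x\in L),\qquad \sum_x\omega(xy)u_x=0\quad(y\in R).
\]
A realization is in \emph{general position} if any $a$ of the $u_x$ and any $b$ of the $v_y$ are independent. In that case the stars carry no stress, and each $K_{a+1,b+1}$ carries a unique stress up to scaling, which has full support. So the column matroid is an abstract birigidity matroid. Generic vectors in characteristic $0$ or $p$ give $\BR_{a,b}(m,n)$ or $\BR^{(p)}_{a,b}(m,n)$.

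Throughout, \emph{generic} means algebraically independent over the field generated by all earlier choices.

\subsection{Relaxation and coning}

\begin{definition}\label{def:relaxable}
A graph $H\subseteq L\times R$ without isolated vertices is \emph{relaxable} in a realization in general position if it is a hyperplane with $r+1$ edges and has stresses $\sigma\neq0$ and $\omega$ such that
\begin{enumerate}
\item[(R1)] $\omega$ is non-zero on every edge of $H\setminus\supp\sigma$;
\item[(R2)] the ratios $\omega(e)/\sigma(e)$, $e\in\supp\sigma$, are pairwise distinct.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:relax}
If $H$ is relaxable and $r>(a+1)(b+1)$, then $H$ spans some abstract $(a,b)$-birigidity matroid on $L\times R$.
\end{lemma}
\begin{proof}
Let $M$ be the matroid of the realization. The stresses of $H$ form a two-dimensional space with basis $\sigma,\omega$. For $e\in\supp\sigma$, the stresses of $H-e$ are the multiples of $\omega-(\omega(e)/\sigma(e))\sigma$, whose support is $H-e$. So $H-e$ is a circuit with $r$ elements. Declare all these circuits to be independent.

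We check the augmentation axiom for sets $I,J$ with $|I|<|J|$. The only new case is $J=H-e$ and $|I|=r-1$. If $I\not\subseteq H$, then $I$ does not span $J$ in $M$, so it can be augmented from $J$. Otherwise $H\setminus I=\{e',e''\}$, and we may assume $e'\in\supp\sigma$ because $I$ is independent. Now either $I\subset J$, or $e''\in J$ and $I+e''=H-e'$ has been declared independent.

We obtain a matroid of rank $r$ spanned by $H$. Circuits of $M$ with fewer than $r$ elements remain circuits, so it is an abstract birigidity matroid.
\end{proof}

We will twice use the following consequence of unique factorization.
\begin{enumerate}
\item[$(*)$] If $A$ and $B$ are linearly independent linear forms, then $B/A$ is non-constant. If $B/A=B'/A'$ for linear forms $A',B'$, then $(A',B')$ is a scalar multiple of $(A,B)$.
\end{enumerate}

The \emph{left cone} $\widehat G$ of $G$ is obtained by adding a left vertex adjacent to all of $R$. The next proof adapts the coning arguments of~\cite[Lemma~3.12]{KNN16} and~\cite{Tyo26b}. The same holds for right cones, with $b$ increased.

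\begin{lemma}\label{lem:cone}
Every $(a,b)$-realization in general position gives an $(a+1,b)$-realization in general position, over an extension field, in which the left cones of independent graphs are independent and the left cones of relaxable graphs are relaxable.
\end{lemma}
\begin{proof}
Replace $u_x$ by $(u_x,t_x)$ with generic $t_x$, and give the new vertex the vector $(0,\dots,0,1)$. General position is preserved. The stresses of $\widehat G$ are exactly the stresses $\omega$ of $G$, extended by the value $-\sum_xt_x\omega(xy)$ on the new edge at $y$. So $\rank\widehat G=\rank G+n$ for all $G$. Since $r$ also grows by $n$, independent sets and hyperplanes are preserved.

Let $H$ be relaxable and let $y\in R$. If $\sigma$ vanishes at $y$, then the new edge at $y$ satisfies (R1). Otherwise $\sigma$ is non-zero on at least two edges at $y$, and by (R2) the linear forms $\sum_xt_x\sigma(xy)$ and $\sum_xt_x\omega(xy)$ are independent. By $(*)$, the new ratio differs from all the old ones. If the new ratios at $y\neq y'$ were equal, then $(*)$ would give old edges $xy$ and $xy'$ with equal ratios.
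\end{proof}

\subsection{Diagrams}\label{sec:diagrams}
In this subsection $b=2$.

\begin{definition}
A \emph{diagram} consists of a set $L_0$ of at least $a$ \emph{anchors}, a set $Y$ of \emph{nodes}, a family of \emph{blocks} $\tau\subseteq Y$ of size at least $3$, and a set $N(y)\subseteq L_0$ of at most $a$ anchors for each node $y$.

Its \emph{graph} $G$ has right vertices $Y\cup\{g_1,g_2\}$. The left vertices are the anchors and, for each block $\tau$, a new set $L_\tau$ of $a$ vertices. The edges are
\[
L_0\times\{g_1,g_2\},\qquad L_\tau\times\tau\ \text{ for each block }\tau,\qquad N(y)\times\{y\}\ \text{ for each node }y.
\]
\end{definition}

The \emph{deficiency} of the diagram is
\begin{equation}\label{eq:deficiency}
r_{a,2}(m,n)-|G|=a\Bigl(|Y|-\sum_\tau(|\tau|-2)\Bigr)-\sum_y|N(y)|,
\end{equation}
where $m$ and $n$ count the vertices of $G$.

Fix a realization in general position. For each block let $K_\tau=\{\rho\in\F^\tau:\sum_y\rho(y)v_y=0\}$. A \emph{relation} is an element of $\sum_\tau K_\tau\subseteq\F^Y$. A \emph{motion} is a map $f\colon Y\to(\F^a)^*$ such that $f(y)(u_x)=0$ for all $x\in N(y)$, and $\sum_y\rho(y)f(y)=0$ for every relation $\rho$. We put $f(g_1)=f(g_2)=0$.

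\begin{lemma}\label{lem:motions}
The motions form a space of dimension $r-\rank G$. An edge $xy$ lies in the closure of $G$ if and only if every motion $f$ satisfies the following.
\begin{itemize}
\item If $x\in L_0$, then $f(y)(u_x)=0$.
\item If $x\in L_\tau$, then on $\tau\cup\{y\}$ the function $f(\cdot)(u_x)$ is a linear combination of the two coordinates of $v$.
\end{itemize}
\end{lemma}
\begin{proof}
A row vector is a family of functionals $f(x)\in(\F^2)^*$ and $f(y)\in(\F^a)^*$. It annihilates the column $xy$ when $f(x)(v_y)+f(y)(u_x)=0$. Those annihilating all columns form a space of dimension $2a$. They come from the bilinear forms on $\F^a\times\F^2$, and take arbitrary values at $g_1,g_2$. Modulo this space we may therefore assume $f(g_1)=f(g_2)=0$.

The edges $L_0\times\{g_1,g_2\}$ now say that $f$ vanishes on $L_0$. For $x\in L_\tau$, a suitable $f(x)$ exists, and is unique, exactly when $K_\tau$ annihilates $f(\cdot)(u_x)$. Since the $u_x$ with $x\in L_\tau$ form a basis, both claims follow.
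\end{proof}

A \emph{load} is a family of tensors $\Lambda_\tau\in\F^a\otimes K_\tau$, viewed as maps $\tau\to\F^a$, such that $\sum_{\tau\ni y}\Lambda_\tau(y)$ lies in the span of $\{u_x:x\in N(y)\}$ for every node $y$.

\begin{lemma}\label{lem:loads}
The stresses $\omega$ of $G$ correspond bijectively to the loads, through the equations
\[
\sum_{x\in L_\tau}\omega(xy)u_x=\Lambda_\tau(y),\qquad
\sum_{x\in N(y)}\omega(xy)u_x=-\sum_{\tau\ni y}\Lambda_\tau(y),
\]
and, for each anchor $x$,
\begin{equation}\label{eq:ground}
\omega(xg_1)v_{g_1}+\omega(xg_2)v_{g_2}=-\sum_{y\in Y}\omega(xy)v_y.
\end{equation}
\end{lemma}
\begin{proof}
By general position a load determines $\omega$ uniquely, and the conditions above are the stress equations at all vertices other than $g_1,g_2$. The equations at the left vertices give $\sum_{x,y}\omega(xy)u_x\otimes v_y=0$. Together with the equations at the nodes, this implies those at $g_1,g_2$.
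\end{proof}

\section{No freest tensor product}\label{sec:main}
Until Section~\ref{sec:together} we have $(a,b)=(6,2)$.

\subsection{The construction}
We use sixteen \emph{colours}
\[
\pi,\ \pi',\ \alpha,\ \beta,\ \eta_1,\dots,\eta_7,\ \gamma_1,\dots,\gamma_5.
\]
Each colour $\phi$ has a set $\Pi_\phi$ of five anchors. The sets of $\pi,\pi',\gamma_2,\gamma_3,\gamma_4$ contain a common pair $P$, and all other anchors belong to just one colour. This gives $72$ anchors. A node of colour $\phi$ has $N(y)=\Pi_\phi$. Two further nodes $p_1,p_2$ will have $N(p_i)=P$, and all remaining nodes have $N(y)=\emptyset$.

In each block we list two \emph{inputs} before a semicolon and the \emph{outputs} after it. The \emph{core} consists of the four \emph{spine} blocks
\[
\{p_1,o_1;q_1,h_1\},\quad\{o_1,o_2;q_1',h_2\},\quad\{o_2,o_3;p_2,h_3\},\quad\{o_3,q_2';q_2,h_4\}
\]
and the three \emph{lever} blocks
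\[
\{h_1,h_2;h_5\},\quad\{h_5,h_3;h_6\},\quad\{h_6,h_4;h_7\}.
\]
The nodes $q_1,q_2$ have colour $\alpha$, and $q_1',q_2'$ have colour $\beta$. We call the six nodes $p_i,q_i,q_i'$ the \emph{terminals}. Deleting $h_1,\dots,h_4$ from the spine blocks gives the \emph{trimmed spine}.

A \emph{branch} with colour sequence $\phi_1,\dots,\phi_k$ has a \emph{root} $y_0$, \emph{joints} $y_1,\dots,y_{k-2}$, and \emph{leaves} $\ell_1,\dots,\ell_k$, where $\ell_i$ has colour $\phi_i$. Writing $y_{k-1}=\ell_k$, its blocks are $\{y_{i-1},y_i;\ell_i\}$ for $1\leq i<k$. We attach five branches to the core.
\[
\begin{array}{c|c|l}
&\text{root}&\text{colour sequence}\\ \hline
B_1&p_1&\eta_1,\pi,\eta_2,\eta_1,\eta_3,\eta_2,\pi',\eta_3\\
B_2&p_2&\eta_4,\pi,\eta_5,\eta_4,\eta_6,\eta_5,\pi',\eta_6\\
B_3&h_7&\eta_7,\pi,\alpha,\eta_7,\pi',\beta\\
B_4&p_1&\gamma_1,\dots,\gamma_5\text{, seven times}\\
B_5&p_2&\gamma_1,\dots,\gamma_5\text{, four times}
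\end{array}
\]
Finally, we make nine identifications.
\begin{itemize}
\item The joints $y_5,y_{10},\dots,y_{30}$ of $B_4$ are the nodes $y_2,y_4,y_6$ of $B_1$ and $y_0,y_2,y_4$ of $B_3$.
\item The joints $y_5,y_{10},y_{15}$ of $B_5$ are the nodes $y_2,y_4,y_6$ of $B_2$.
\end{itemize}
We call these nine nodes \emph{shared}. They cut $B_4$ and $B_5$ into \emph{stretches}, each with colour sequence $\gamma_1,\dots,\gamma_5$. The identifications will serve to make the graph a hyperplane, and the lever to make the ratios in (R2) distinct.

The resulting diagram has $151$ nodes and $79$ blocks, so its graph $H$ has $m=72+6\cdot79=546$ left and $n=153$ right vertices. We need three subdiagrams, each containing all the anchors:
\begin{itemize}
\item $\D_0$ is the trimmed spine;
\item $\D_1$ is the core together with $B_1,B_2,B_3$;
\item $\D_2$ is the trimmed spine together with $B_4,B_5$.
\end{itemize}
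In $\D_2$ the node $h_7$ is just a joint of $B_4$. Let $C_i$ be the graph of $\D_i$. Then $C_1\cup C_2=H$ and $C_1\cap C_2=C_0$.

In~\eqref{eq:deficiency}, the trimmed spine contributes $6(9-4)-24=6$, and the rest of the core contributes $0$. A branch with $k$ leaves contributes $k-6$, and each identification contributes $-6$. So $\D_1$ has deficiency $6+2+2+0=10$, and $\D_2$ has deficiency $6+29+14=49$. The whole diagram has deficiency $10+43-54=-1$, that is,
\begin{equation}\label{eq:size}
|H|=r+1.
\end{equation}

\begin{lemma}\label{lem:C0}
$C_0$ is independent in $\BR_{6,2}(546,153)$.
\end{lemma}
\begin{proof}
A load on a block of $\D_0$ is a vector times the unique relation of that block. Cancellation at $o_1,o_2,o_3$ makes the four vectors non-zero multiples of a single vector $w$. At the terminals, $w$ must lie in the spans of $P$, of $\Pi_\alpha$ and of $\Pi_\beta$. These are generic subspaces of codimensions $4,1,1$ in dimension $6$, so $w=0$.
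\end{proof}

\subsection{Two forced dependences}

\begin{proposition}\label{prop:forced}
$C_1$ and $C_2$ are dependent in every abstract $(6,2)$-birigidity matroid on $L\times R$.
\end{proposition}
\begin{proof}
Fix such a matroid. Let $C$ be $C_1$ or $C_2$, with diagram $\D$ and vertex classes $L',R'$. For $A\subseteq L'\times R'$ put $c(A)=\rank(L'\times R')-\rank A$. By~\eqref{eq:complete}, it suffices to show that $c(C)$ exceeds the deficiency of $\D$.

\emph{One colour.} For a set $Z$ of nodes of $\D$, put
\[
\delta(Z)=|Z|-\sum_{\tau\cap Z\neq\emptyset}(|\tau|-2),\qquad A_Z=C\cup\bigl(L_0\times(R'\setminus Z)\bigr).
\]
Suppose that $N(y)\subseteq\Pi=\Pi_\phi$ for all $y\in Z$. We claim that
\begin{equation}\label{eq:onecolour}
c(A_Z)\geq\delta(Z).
\end{equation}
Partition $L'\setminus\Pi$ into the sets $L_\tau$ with $\tau\cap Z\neq\emptyset$, and one remaining class. Associate with these classes the right sets $\tau$ and $R'\setminus Z$, respectively. Then $A_Z$ is covered by $\Pi\times R'$ and the resulting complete bipartite graphs $X\times S$. By submodularity and~\eqref{eq:complete}, adding $X\times S$ to a set containing $\Pi\times R'$ raises the rank by at most
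\[
\rank\bigl((\Pi\cup X)\times S\bigr)-\rank(\Pi\times S)=2|X|+|S|-2.
\]
Adding these terms to $\rank(\Pi\times R')=5|R'|$ gives $\rank A_Z\leq2|L'|+6|R'|-12-\delta(Z)$, as claimed.

\emph{Choice of the sets.} Put
\begin{equation}\label{eq:Z}
\begin{aligned}
Z_P&=\{p_1,p_2,o_1,o_2,h_1,h_2,h_3,h_5,h_6,h_7\},\\
Z_\alpha&=\{q_1,q_2,o_1,o_2,o_3,h_1,\dots,h_7\},\\
Z_\beta&=\{q_1',q_2',o_2,o_3,h_2,\dots,h_7\}.
\end{aligned}
\end{equation}
Each of these sets has $\delta=1$ in the core. With the $h_i$ omitted, each has $\delta=1$ in the trimmed spine.

For each colour $\phi$ occurring in $\D$ we build a set $Z(\phi)$. Start with $Z_\phi$ if $\phi\in\{\alpha,\beta\}$, with $Z_P$ if $P\subset\Pi_\phi$, and with $\emptyset$ otherwise. In $\D_2$, omit the $h_i$ from the starting set. Note that the root of a branch of $\D$ lies in the starting set only if $\phi$ occurs on that branch.

On each branch of $\D$ where $\phi$ occurs, say $j$ times, add the leaves of colour $\phi$ and the joints between them. If the root is in the starting set, add also the joints before the first such leaf. In both cases the number of new nodes exceeds the number of blocks met on the branch by $j-1$.

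Every branch uses five distinct colours, so a branch with $k$ leaves contributes $k-5$ to $\sum_\phi\delta(Z(\phi))$. There are four non-empty starting sets in $\D_1$ and five in $\D_2$. Therefore
\begin{equation}\label{eq:total}
\sum_\phi\delta(Z(\phi))=
\begin{cases}
4+3+3+1=11&\text{in }\D_1,\\
5+30+15=50&\text{in }\D_2.
\end{cases}
\end{equation}

\emph{Combining the colours.} Let $A^+$ be $C$ together with all edges from $L_0$ to the coloured nodes of $\D$. We claim that $c(A^+)=0$. Start with the complete bipartite graph between $L_0$ and the set of $g_1,g_2$ and the coloured nodes. If two nodes of a block $\tau$ lie in a complete bipartite graph spanned by $A^+$, then the circuits $K_{7,3}$ let us add $L_\tau$ to it, and then the rest of $\tau$. In this way we absorb each branch from its last block to its root, then the spine, and then the lever if present.

A coloured node lies in $Z(\phi)$ only for its own colour $\phi$. So if $A$ is an intersection of sets $A_{Z(\phi')}$ with $\phi'\neq\phi$, then $A\cup A_{Z(\phi)}\supseteq A^+$. Submodularity gives
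\[
c(A\cap A_{Z(\phi)})\geq c(A)+c(A_{Z(\phi)}).
\]
All these sets contain $C$. By induction, \eqref{eq:onecolour} and~\eqref{eq:total}, we get $c(C_1)\geq11>10$ and $c(C_2)\geq50>49$.
\end{proof}

\subsection{A special realization}
We construct a realization over $\C$ in four steps.

\emph{Step 1: the relations.} For each output $y$ of a block with inputs $y',y''$, choose generic scalars $c_y,c_y'$. Let $\mathcal Z\subseteq\C^Y$ be the space of functions satisfying
\[
z(y)=c_yz(y')+c'_yz(y'')
\]
for all outputs $y$. No node is an output twice, and the equations can be evaluated in the order core, $B_1,\dots,B_5$. Call a set of nodes \emph{free} if every function on it extends to an element of $\mathcal Z$.

Evaluation at the nodes represents a matroid on $Y$, in which each output is added freely to the line spanned by its inputs. No two blocks share two nodes. Hence, by induction along the order of evaluation,
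\begin{equation}\label{eq:free}
\text{every pair of nodes is free, and so is every triple not contained in a block.}
\end{equation}

\emph{Step 2: the colours.} Let $e_1,\dots,e_6$ be the standard basis of $\C^6$. We identify the colours with functionals, written as row vectors. Let $\gamma_k$ be the $k$th coordinate functional, and put
\begin{align*}
\pi&=(0,*,*,*,0,1),&\alpha&=(\nu,*,*,*,\nu',1),&\eta_i&=(*,*,*,*,*,1),\\
\pi'&=(0,*,*,*,0,1),&\beta&=(\lambda\nu,*,*,*,\lambda\nu',1),
\end{align*}
where $\lambda,\nu,\nu'$ and all the asterisks are generic. Put
\[
W=\langle e_1,e_5\rangle,\qquad W^+=\ker\pi\cap\ker\pi',\qquad\theta=\beta-\lambda\alpha,\qquad\chi=\pi-\pi'.
\]
The colours vanishing on $W$ are those with $P\subset\Pi_\phi$. Also, $\theta$ vanishes on $W$, and $\theta(e_6)\neq0$. Thus $W\cap\ker\alpha\cap\ker\beta$ is spanned by a non-zero vector $w_0$. This is the degeneracy that makes $C_0$ dependent.

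For $k\in\{2,3,4\}$, the functionals $\pi,\pi',\theta,\gamma_k$ are independent and vanish on $W$. For $k\in\{1,5\}$, the restrictions of $\alpha$ and $\gamma_k$ to $W$ are independent. So $\pi,\pi',\alpha,\beta,\gamma_k$ are independent for every $k$. Since the $\eta_i$ are generic,
\begin{equation}\label{eq:colours}
\text{any six colours that include at most one $\gamma_k$ are independent.}
\end{equation}

For $i=1,2,3$, let $d_i$ span the common kernel of the five colours of $B_i$. Then $\langle d_1\rangle$ and $\langle d_2\rangle$ are generic lines in the four-dimensional space $W^+\supset W$. The line $\langle d_3\rangle$ is generic in the plane $W^+\cap\ker\alpha\cap\ker\beta$, which meets $W$ in $\langle w_0\rangle$. In particular, no $d_i$ lies in $W$, and $W^+=W\oplus\langle d_1,d_2\rangle$. The common kernel of the colours of $B_4$ and $B_5$ is $\langle e_6\rangle$.

\emph{Step 3: the left vectors.} Choose $u_x$ generically in $W$ for $x\in P$, in $\ker\phi$ for $x\in\Pi_\phi\setminus P$, and in $\C^6$ for all other $x$. By Rado's theorem~\cite{Oxl11}, generic vectors from given subspaces are independent if any $j$ of the subspaces span at least $j$ dimensions. Here the subspaces of a set of left vertices span $\C^6$ unless the set lies in a single $\Pi_\phi$, and then the condition is clear. So any six of the $u_x$ are independent.

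\emph{Step 4: the right vectors.} Choose generic $z_1,z_2\in\mathcal Z$. Put $v_y=(z_1(y),z_2(y))$ for $y\in Y$, and $v_{g_1}=(1,0)$, $v_{g_2}=(0,1)$. By~\eqref{eq:free}, the realization is in general position, and the spaces $K_\tau$ are spanned by the equations of Step~1.

\smallskip
We record some relations. On each branch $B$ there are non-zero scalars $\kappa(y)$, with $\kappa(y_0)=1$, such that in terms of $\hat z=\kappa z$ the $i$th block says $\hat z(y_{i-1})=\hat z(\ell_i)+\hat z(y_i)$. Hence
\begin{equation}\label{eq:branch}
\hat z(y_j)=\sum_{i>j}\hat z(\ell_i).
\end{equation}
The case $j=0$ is a relation $\rho_B$ with $\rho_B(y_0)=1$. It is supported on the root and the leaves, and has a non-zero component in every block of $B$. In the same way, the trimmed spine gives a relation $\psi=\sum_\tau\psi_\tau$ whose support is the set of terminals.

A solution of the core equations is determined by its values at the terminals, and these are constrained only by $\psi$. So, up to scaling, there is a unique non-zero solution $\zeta_P$ that vanishes at all terminals except $p_1,p_2$. Define $\zeta_\alpha$ and $\zeta_\beta$ likewise, using $q_1,q_2$ and $q_1',q_2'$. A non-zero solution on a block vanishes at no more than one node, and the lever coefficients are generic. It follows that $\zeta_P,\zeta_\alpha,\zeta_\beta$ have the supports listed in~\eqref{eq:Z}. In particular, none of them vanishes at $h_7$.

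\subsection{The motion}

\begin{lemma}\label{lem:motion}
Up to scaling, the diagram has exactly one non-zero motion $f$. For every node $y$, the functional $f(y)$ is non-zero, it is proportional to a colour only if $y$ has that colour, and it vanishes on $W$ only if $P\subseteq N(y)$.
\end{lemma}
\begin{proof}
Let $f$ be a motion. At a coloured node, $f$ is a multiple of the colour. By~\eqref{eq:branch} for $B_4$ and $B_5$, the values of $f$ at $p_1,p_2$ and at the shared nodes vanish on $e_6$. By~\eqref{eq:branch} for $B_1$ and $B_2$, we have $f(p_i)(d_i)=0$.

The relation $\psi$ shows that $\psi(p_1)f(p_1)+\psi(p_2)f(p_2)$ lies in $\langle\alpha,\beta\rangle$. This functional vanishes on $W$, so it is a multiple of $\theta$. It also vanishes on $e_6$, so it is zero. Thus $f(p_1)$ and $f(p_2)$ both vanish on $W,d_1,d_2,e_6$, and are multiples of $\chi$. On the core we therefore have
\begin{equation}\label{eq:core}
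f=t_P\zeta_P\,\chi+t_\alpha\zeta_\alpha\,\alpha+t_\beta\zeta_\beta\,\beta
\end{equation}
for some scalars $t_P,t_\alpha,t_\beta$.

On each of $B_1,B_2,B_3$ write $\hat f(\ell_i)=s_i\phi_i$. The nodes $y_0,y_2,\dots$ have values vanishing on $e_6$, and $\phi_i(e_6)=1$, so $s_{2i-1}+s_{2i}=0$ for all $i$. Now compare $f(y_0)=\sum_is_i\phi_i$ with~\eqref{eq:core}. By~\eqref{eq:colours}, the two coefficients of each $\eta_j$ are opposite, and so are those of $\pi$ and $\pi'$. On each of the three branches, these equations have the solutions $s_i=(-1)^is$ and no others.

For $B_3$ this gives $f(h_7)=s(\chi-\alpha+\beta)$, which determines $t_P,t_\alpha,t_\beta$. For $B_1$ and $B_2$ the scalar is then determined by $f(p_i)$. Since $\gamma_1,\dots,\gamma_5$ is a basis of the functionals vanishing on $e_6$, the values at $p_1,p_2$ and at the shared nodes extend uniquely over $B_4$ and $B_5$. Conversely, these formulas define a motion for every $s$. Take $s=1$ on $B_3$.

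The scalars $t_P,t_\alpha,t_\beta$ are non-zero and do not involve $\lambda$. So the required properties hold at the terminals, and at the leaves of $B_1,B_2,B_3$. Every other core node lies in $Z_\alpha$ and in at least one of $Z_P,Z_\beta$. Its value therefore involves at least two colours, and does not vanish on $W$ because $\lambda$ is generic. At the joints of $B_1$, the values are non-zero multiples of
\[
\chi+\eta_1,\quad\eta_1-\pi',\quad\eta_1+\eta_2-\pi',\quad\eta_2-\pi',\quad\eta_2+\eta_3-\pi',\quad\eta_3-\pi',
\]
and similarly for $B_2$. At the joints of $B_3$ they are non-zero multiples of
\[
\chi-\alpha+\beta+\eta_7,\quad\beta-\alpha+\eta_7-\pi',\quad\beta+\eta_7-\pi',\quad\beta-\pi'.
\]
None of these vanishes on $W$. By~\eqref{eq:colours}, none of them, and none of the core values just considered, is proportional to a colour. Observe also that the first five coordinates of $f$ are non-zero at every shared node, and the fourth coordinate of $f(p_i)$ is non-zero.

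Consider a stretch of $B_4$ or $B_5$ from $y$ to a shared node $y'$. Its $k$th leaf carries the $k$th coordinate of $\hat f(y)-\hat f(y')$. This is non-zero, because $\kappa(y')/\kappa(y)$ is generic with respect to $f(y)$ and $f(y')$. The joint after the $k$th leaf has its first $k$ coordinates from $\hat f(y')$ and the others from $\hat f(y)$, so its first and fourth coordinates are non-zero. In a final stretch, the leaves carry the five coordinates of $\hat f(y)$, and the joints have non-zero fourth and fifth coordinates. All these joints have sixth coordinate zero. So their values are not proportional to a colour and do not vanish on $W$.
\end{proof}

\begin{proposition}\label{prop:hyperplane}
In the special realization, $H$ is a hyperplane.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:motions} and~\ref{lem:motion}, $H$ has rank $r-1$. The motion $f$ does not depend on the choices in Steps 3 and 4. Let $xy\notin H$.

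Suppose $x$ is an anchor. Then $u_x$ is generic in $W$ or in the kernel of a colour, so $f(y)(u_x)\neq0$ by Lemma~\ref{lem:motion}.

Suppose $x\in L_\tau$, and let $y',y''\in\tau$ be distinct. The function $z=f(\cdot)(u_x)$ is non-zero at $y'$. If $y$ is a node, then $\{y,y',y''\}$ is free by~\eqref{eq:free}. So $z_1,z_2$ restrict to generic vectors of $\C^3$, and $z$ is not in their span. If $y=g_k$, then $z$ would have to be a multiple of $z_{3-k}$ on $\{y',y''\}$, which again fails by genericity.

By Lemma~\ref{lem:motions}, $xy$ is not in the closure of $H$.
\end{proof}

\subsection{The stresses}

\begin{lemma}\label{lem:neighbours}
The set $S$ of nodes adjacent to a given anchor is free. So is the set of nodes adjacent to at least one of two given anchors from $P\cup\Pi_\alpha\cup\Pi_\beta$.
\end{lemma}
\begin{proof}
In both cases $S$ consists of leaves and terminals. It misses all leaves of some colour $\gamma_k$, a leaf of each of $B_1,B_2,B_3$, and a terminal. Let $\sum_\tau\rho_\tau$, with $\rho_\tau\in K_\tau$, be supported on $S$. A component on three nodes vanishes as soon as it vanishes at one of them.

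Starting from the leaves of colour $\gamma_k$ and moving through the unshared joints, we see that the components vanish on every stretch of $B_4$ and $B_5$. The same argument then applies to $B_1,B_2,B_3$, and next to the lever, starting from $h_7$. The spine components now vanish at $h_1,\dots,h_4$, and the argument applies to the trimmed spine. So $S$ supports no non-zero relation.
\end{proof}

\begin{proposition}\label{prop:relaxable}
In the special realization, $H$ is relaxable.
\end{proposition}
\begin{proof}
By~\eqref{eq:size} and Proposition~\ref{prop:hyperplane}, it remains to find $\sigma$ and $\omega$. Let $\sigma$ be the stress of the load $w_0\otimes\psi$.

\emph{A second core relation.} Expressing the value at $h_7$ through the terminals gives a relation $\psi'=\sum_\tau\psi'_\tau$ of the core. It is supported on the terminals and $h_7$, with $\psi'(h_7)\neq0$. Its three lever components are non-zero, so its $i$th spine component is non-zero at $h_i$. Put
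\[
k_y=\psi'(y)/\psi(y)\quad\text{for a terminal }y,\qquad k_{\tau,y}=\psi'_\tau(y)/\psi_\tau(y)\quad\text{for }y\in\tau,
\]
where $\tau$ is a block of the trimmed spine. For each such $\tau$ the three numbers $k_{\tau,y}$ are distinct, since no non-zero relation is supported on two nodes. We also have $k_{p_1}\neq k_{p_2}$, as otherwise applying $\psi'-k_{p_1}\psi$ to $\zeta_P$ would give $\zeta_P(h_7)=0$. Similarly, $k_{q_1}\neq k_{q_2}$ and $k_{q_1'}\neq k_{q_2'}$. After adding a multiple of $\psi$ to $\psi'$ and rescaling, we may assume $k_{p_1}=0$ and $k_{p_2}=1$.

\emph{The stress $\omega$.} As $d_1,d_2$ are generic in $W^+$ and $d_3\notin W$, we can rescale $d_1,d_2$ so that
\[
d_3=d_1-d_2+\xi\qquad\text{with }0\neq\xi\in W.
\]
By~\eqref{eq:colours}, neither $\theta$ nor $\alpha-\beta$ vanishes on $W^+$. Hence $\mu=\theta(d_1)/\theta(e_6)$ is non-zero, and $\alpha(d_i)\neq\beta(d_i)$ for $i=1,2$. Choose $\xi_1\in W$ so that
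\[
w=\mu e_6-d_1+\xi_1
\]
satisfies $\alpha(w)=0$. Since $\theta(w)=0$, we also have $\beta(w)=0$. Put $\xi_2=\xi_1+\xi$, so that $w+d_3=\mu e_6-d_2+\xi_2$. Consider
\begin{align*}
\Lambda={}&w\otimes\psi+d_3\otimes\psi'-\psi'(h_7)\,d_3\otimes\rho_{B_3}\\
&+\psi(p_1)\bigl(d_1\otimes\rho_{B_1}-\mu e_6\otimes\rho_{B_4}\bigr)
+\psi(p_2)\bigl(d_2\otimes\rho_{B_2}-\mu e_6\otimes\rho_{B_5}\bigr),
\end{align*}
with each relation split into its block components. The total of $\Lambda$ is $\psi(p_i)\xi_i\in W$ at $p_i$, lies in the kernel of the colour at each coloured node, and is zero at all other nodes. So $\Lambda$ is a load. Let $\omega$ be its stress. The values of $\sigma$ and $\omega$ on edges at nodes do not depend on Step~4.

\emph{Edges at nodes.} Let $y$ be a node and $xy\in H\setminus C_0$. By Lemma~\ref{lem:loads}, $\omega(xy)$ is a non-zero multiple of a coordinate of one of $d_1,d_2,d_3,e_6$, in the basis given by some $L_\tau$ or $\Pi_\phi$. None of these four vectors lies in $W$, so all such coordinates are non-zero by Step~3.

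Now let $xy\in C_0$. Let $x^*$ be the functional dual to $u_x$ in the basis given by $L_\tau$, $\Pi_\alpha$, $\Pi_\beta$ or $P$, whichever contains $x$. These are generic bases of $\C^6$, $\ker\alpha$, $\ker\beta$ and $W$, so the functionals $x^*$ are jointly generic. Hence $\sigma(xy)\neq0$, and
\[
\frac{\omega(xy)}{\sigma(xy)}=\frac{x^*(w_{xy})}{x^*(w_0)},\qquad
w_{xy}=\begin{cases}
w+k_{\tau,y}d_3&\text{if }x\in L_\tau,\\
w+k_yd_3&\text{if }x\in\Pi_\alpha\cup\Pi_\beta,\\
\xi_i&\text{if }x\in P\text{ and }y=p_i.
\end{cases}
\]
For fixed $x$ the vectors $w_{xy}$ are distinct, and so are the ratios.

No $w_{xy}$ is a multiple of $w_0$. In the first two cases this is because $\pi(w_{xy})=\mu\neq0$. In the third, $\alpha(\xi_i)=\alpha(d_i)-\mu$ and $\beta(\xi_i)=\beta(d_i)-\mu$ are not both zero. So each ratio is a non-constant function of $x^*$ alone, and ratios at different left vertices are distinct as well.

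\emph{Edges at $g_1$ and $g_2$.} By~\eqref{eq:ground}, for each anchor $x$ we have
\[
\sigma(xg_k)=-\sum_{y\in Y}\sigma(xy)z_k(y),\qquad\omega(xg_k)=-\sum_{y\in Y}\omega(xy)z_k(y).
\]
By Lemma~\ref{lem:neighbours}, these are linear forms in algebraically independent quantities $z_k(y)$. If $x\notin P\cup\Pi_\alpha\cup\Pi_\beta$, then the first form is zero and the second is not. This completes the proof of (R1).

If $x\in P\cup\Pi_\alpha\cup\Pi_\beta$, then $x$ is adjacent to two terminals, with distinct ratios, so the two forms are independent. By $(*)$, the ratio at $xg_k$ is a non-constant function of $z_k$. It therefore differs from the ratios at nodes and at $g_{3-k}$. Finally, suppose that distinct anchors $x,x'$ give the same ratio at $g_k$. By Lemma~\ref{lem:neighbours} and $(*)$, there is then a terminal $y$ at which $xy$ and $x'y$ have the same ratio, which we have excluded. This proves (R2).
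\end{proof}

\subsection{Putting it all together}\label{sec:together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a-6$ left cones and $b-2$ right cones. Let $K$ be the set of all edges at the new vertices, and write $\widehat G=G\cup K$. The vertex classes now have sizes $540+a$ and $151+b$. By Proposition~\ref{prop:relaxable} and Lemmas~\ref{lem:cone} and~\ref{lem:relax}, some abstract $(a,b)$-birigidity matroid $M'$ is spanned by $\widehat H$. By Lemmas~\ref{lem:C0} and~\ref{lem:cone}, $\widehat C_0$ is independent in the generic matroid.

Suppose an abstract $(a,b)$-birigidity matroid $M$ is freer than both $M'$ and the generic matroid. The contraction $M/K$ is dual to the restriction of the tensor product $M^*$ to the original grid. So it is an abstract $(6,2)$-birigidity matroid, and by Proposition~\ref{prop:forced}, both $\widehat C_1$ and $\widehat C_2$ are $M$-dependent. As $\widehat C_0=\widehat C_1\cap\widehat C_2$ is $M$-independent,
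\[
\rank_M\widehat H\leq(|\widehat C_1|-1)+(|\widehat C_2|-1)-|\widehat C_0|=|\widehat H|-2=\rank M-1.
\]
But $\widehat H$ spans $M'$, and hence $M$, a contradiction.

Let $T$ be the dual of $M'$. We have shown that no tensor product is freer than both $T$ and the generic one. Finally, (P1) implies $\rank(X_1\times X_2)\leq\rank(X_1)\rank(X_2)$, so any product freer than a tensor product is itself a tensor product.
\end{proof}

\section{Division rings and the characteristic}\label{sec:skew}

\subsection{The commuting normal form}
Put $s=m-a$ and $t=n-b$. The next lemma is a version, on the tensor side and over division rings, of the star-basis normal form of~\cite{Tyo26a}.

\begin{lemma}\label{lem:normal}
Let $T$ be a tensor product of $U_{s,m}$ and $U_{t,n}$, represented in a right vector space over a division ring $D$. Then $T$ is represented by vectors
\[
c_{ij}=(x_{ik}y_{jl})_{k\in[s],\,l\in[t]},
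\]
where $x_{ik}=\delta_{ik}$ for $i\leq s$ and $y_{jl}=\delta_{jl}$ for $j\leq t$, all other $x_{ik}$ and $y_{jl}$ lie in $D^\times$, and every $x_{ik}$ commutes with every $y_{jl}$.
\end{lemma}
\begin{proof}
Use $[s]\times[t]$ as the coordinate basis, and view the vectors as $s\times t$ arrays. Let $i>s$ and $j>t$. By (P1), the support of $c_{kj}$ is row $k$ and the support of $c_{il}$ is column $l$. Moreover, row $k$ of $c_{ij}$ is a non-zero right multiple of $c_{kj}$, and column $l$ of $c_{ij}$ is a non-zero right multiple of $c_{il}$.

Rescale the coordinates so that $c_{s+1,t+1}$ is the all-ones array, and rescale each vector so that its first non-zero entry is $1$. Then $c_{s+1,l}$ is constant on its support, so $c_{s+1,j}$ has constant columns. Hence $c_{kj}$ has entries $y_{j1}=1,y_{j2},\dots,y_{jt}$ that do not depend on $k$. Symmetrically, $c_{il}$ has entries $x_{i1}=1,x_{i2},\dots,x_{is}$ that do not depend on $l$. Reading the $(k,l)$ entry of $c_{ij}$ along its row gives $y_{jl}x_{ik}$. Reading it along its column gives $x_{ik}y_{jl}$.
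\end{proof}

For a group $\Gamma$ with a bi-invariant total order and a ring $A$, let $A((\Gamma))$ be the Mal'cev--Neumann ring of series with well-ordered support. It is a division ring when $A$ is a field. We use the following result.

\begin{theorem}[Jaikin-Zapirain~\cite{JZ21}]\label{thm:JZ}
Let $\Gamma$ be a residually torsion-free nilpotent group with a bi-invariant order, and let $\F$ be a field. The rank over $\F((\Gamma))$ of a matrix over $\F[\Gamma]$ is at least the rank of its image under any homomorphism from $\F[\Gamma]$ to a division ring.
\end{theorem}

In~\cite{JZ21} this is stated as the universality of the Hughes-free division ring of $\F[\Gamma]$. That ring is the division closure of $\F[\Gamma]$ in $\F((\Gamma))$; see~\cite{Lin03}.

\begin{proof}[Proof of Theorem~\ref{thm:skew}(i)]
Let $\Gamma$ be the direct product of the free group on symbols $X_{ik}$, $i>s$, and the free group on symbols $Y_{jl}$, $j>t$. This group is residually torsion-free nilpotent, and we fix a bi-invariant order on it. Let $\mathcal A$ be the matrix over $\mathbb Z[\Gamma]$ obtained by putting these symbols into the vectors of Lemma~\ref{lem:normal}. Let $T_0$ and $T_p$ be its column matroids over $\mathbb Q((\Gamma))$ and $\F_p((\Gamma))$. By Lemma~\ref{lem:normal} and Theorem~\ref{thm:JZ}, $T_p$ is freer than every skew-linear tensor product in characteristic $p$, including $p=0$.

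For a prime $p$, let $\mathcal O$ be the inverse limit of the rings $(\mathbb Z/p^k)((\Gamma))$. An element or square matrix over $\mathcal O$ that is invertible modulo $p$ is invertible. The ring $\mathcal O$ has no $p$-torsion, and each of its non-zero elements is a power of $p$ times a unit. So $\mathcal O[1/p]$ is a division ring of characteristic $0$, over which each submatrix of $\mathcal A$ has at least its rank over $\F_p((\Gamma))$. By Theorem~\ref{thm:JZ}, $T_0$ is freer than $T_p$.

It remains to see that $T_0$ is a tensor product. Since the $X$'s commute with the $Y$'s, each row of the grid has rank at most $t$ and each column has rank at most $s$. Together with the fact that $T_0$ is freer than the generic tensor product, this gives (P1) and the rank condition, which implies (P2).
\end{proof}

\subsection{Incidence theorems}
We now use diagrams with $(a,b)=(3,2)$ to carry out von Staudt constructions. A \emph{term} is either an anchor, or an expression $Q_1Q_2\wedge Q_3Q_4$ in four terms. Given a realization, we regard the anchors as points of the projective plane, and evaluate this expression as the intersection of the lines $Q_1Q_2$ and $Q_3Q_4$. A term is \emph{non-degenerate} if each step of its evaluation joins distinct points and intersects distinct lines.

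To \emph{attach} an anchor to a node $y$, add it to $N(y)$. To attach $Q_1Q_2\wedge Q_3Q_4$ to $y$, add a block $\{y,y',y''\}$ with new nodes $y',y''$, then attach $Q_1,Q_2$ to $y'$ and $Q_3,Q_4$ to $y''$. Let $G(Q,Q',Q'')$ be the graph of the diagram obtained by attaching three terms to a single node.

\begin{lemma}\label{lem:terms}
Suppose that $Q,Q',Q''$ are non-degenerate in a realization in general position. Then $G(Q,Q',Q'')$ is independent if and only if the three points are not collinear.
\end{lemma}
\begin{proof}
By induction and~\eqref{eq:deficiency}, attaching a term lowers the deficiency by $1$. So the diagram has deficiency $0$, and its graph is independent exactly when it has no non-zero motion.

We claim that a value $f(y)$ extends over an attached term exactly when it vanishes at the point of that term, and that the extension is then unique. This is clear for an anchor. For $Q_1Q_2\wedge Q_3Q_4$, by induction, $f(y')$ and $f(y'')$ are arbitrary multiples of the functionals defining the two lines. The block expresses $f(y)$ as a combination of them with non-zero coefficients, which proves the claim. So the motions correspond to the functionals vanishing at $Q,Q',Q''$.
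\end{proof}

It suffices to prove the two remaining statements for $(a,b)=(3,2)$. Indeed, by duality, increasing $a$ or $b$ with $s,t$ fixed adds rows or columns to a tensor product. The generic tensor products, and the matroids $T_0$, restrict to their counterparts on the smaller grid.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Take four anchors $A,B,O,U$. In any characteristic, we may choose projective coordinates in which they are $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$. Define
\[
E=AB\wedge OU,\qquad Q_0=O,\qquad V_k=UA\wedge Q_kE,\qquad Q_{k+1}=OA\wedge BV_k.
\]
Then $E=(1,1,0)$, $V_k=(k+1,1,1)$ and $Q_k=(k,0,1)$, and all these terms are non-degenerate in every characteristic. The points $Q_p,O,U$ are collinear exactly in characteristic $p$. By Lemma~\ref{lem:terms}, $G(Q_p,O,U)$ is independent in $\BR_{3,2}(m,n)$ and dependent in $\BR^{(p)}_{3,2}(m,n)$, whenever $K_{m,n}$ contains it.
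\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}(ii)]
Take six anchors $A,B,A',B',X,Y$, and put $C=AB\wedge XY$ and $C'=A'B'\wedge XY$. Let
\[
G=G(AB'\wedge A'B,\ AC'\wedge A'C,\ BC'\wedge B'C).
\]
By Pappus's theorem and Lemma~\ref{lem:terms}, $G$ is dependent in $\BR_{3,2}(m,n)$.

Now take realizations with $u_x\in\mathbb H^3$, where $\mathbb H$ denotes the quaternions, and $v_y\in\mathbb R^2$. We take right linear combinations of the columns. Since the $v_y$ are central, a realization in general position still gives an abstract birigidity matroid, and the proofs of Lemmas~\ref{lem:motions} and~\ref{lem:terms} are unchanged.

Pappus's theorem fails over $\mathbb H$. So the anchors can be placed so that the three terms are non-degenerate and not collinear. This persists under small perturbations, so we may assume general position. Then $G$ is independent in a skew-linear abstract birigidity matroid on $[m]\times[n]$. Its dual is a tensor product, representable over the opposite division ring, and the generic tensor product is not freer than it. Hence the freest skew-linear tensor product $T_0$ is strictly freer than the generic one.
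\end{proof}

\end{document}
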